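\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dS}{{\mathrm{dS}}}
\newcommand{\Hul}{H_{\mathrm{ul}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Quasilinear waves at low regularity]{Low regularity global solutions of quasilinear wave equations on de Sitter and Kerr--de Sitter spaces}
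\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hintz solved quasilinear wave equations with small data on $n$-dimensional static asymptotically de Sitter spaces in Sobolev spaces of order $s>n/2+7$. For $n\geq4$, we show that his theorem holds for all $s>(n+1)/2$, with continuous dependence in the top norm, and fails for $s=(n+1)/2$. For local nonlinearities which are quadratic in the gradient, we prove global existence and exponential decay to constants for $s>n/2$, both on de Sitter space of dimension $4$, $5$ or $6$ and on every subextremal Kerr--de Sitter space. On four-dimensional de Sitter space this is again optimal. The main tool is an estimate which bounds the effect of a non-smooth perturbation of the metric in terms of the frequency shift along the unperturbed null-geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the amount of regularity needed to solve quasilinear wave equations globally, for small data, on spacetimes with a cosmological horizon. The main theorem of Hintz \cite{H16} requires $s>n/2+7$ derivatives in spacetime dimension $n$. For $n\geq4$ we find its exact range of validity, which is $s>(n+1)/2$. For local nonlinearities we go down by another half derivative, also in the presence of a black hole. We begin with this more concrete case.

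Let $d=n-1$. We work on $[0,\infty)_t\times X$, where $X\subset\R^d_x$ extends slightly past the horizons, with one of two stationary metrics $g_0$. The first is the static de Sitter metric
\[
 g_\dS=dt^2-|dx-x\,dt|^2,\qquad X=\{|x|<1+\delta\}.
\]
The second is a subextremal Kerr--de Sitter metric, in the coordinates of \S\ref{SsKdS}; then $n=4$ and $X$ is a spherical shell. Write $u[t]=(u(t),\pa_tu(t))$ and $\cH^s=H^s\times H^{s-1}$, and identify a constant $c$ with $(c,0)$. Consider
\begin{equation}\label{EqPDE}
 \Box_{g(x,u)}u=q^\mu(x,u)\pa_\mu u+q^{\mu\nu}(x,u)\pa_\mu u\,\pa_\nu u,\qquad u[0]=U,
\end{equation}
where $\Box_g=|g|^{-1/2}\pa_\mu|g|^{1/2}g^{\mu\nu}\pa_\nu$, the coefficients are smooth and real, $g(x,0)=g_0$, and $q^\mu(x,0)=0$. By a \emph{global $H^s$ solution} we mean a solution with $u[\cdot]\in C([0,\infty);\cH^s(X))$ and $\pa u\in L^2([0,T];L^\infty(X))$ for all $T$.

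\begin{thm}\label{ThmRough}
\begin{enumerate}
\item Let $g_0=g_\dS$, $n\in\{4,5,6\}$, $s>n/2$ and $0<\alpha<1$. If $U$ is small in $\cH^s(X)$, then \eqref{EqPDE} has a unique global $H^s$ solution, and for some $c\in\R$,
\[
 |c|+e^{\alpha t}\|u[t]-c\|_{\cH^s(X)}\leq C\|U\|_{\cH^s(X)},\qquad t\geq0.
\]
\item Let $g_0$ be a subextremal Kerr--de Sitter metric and $s>s_0>2$. Then the same holds for some $\alpha>0$, with the $\cH^{s_0}(X)$-norm on the left.
\end{enumerate}
\end{thm}

The theorem of \cite{H16} allows $g$ and $q$ to depend non-locally on $u$, and it is phrased in spacetime Sobolev spaces. Let $Q_k=(k-1,k+1)\times X$, $k\geq0$. Given a norm $Y$ on such slabs, let $\ell^2_\alpha Y$ consist of all $u$ which vanish for $t<0$ and satisfy $\sum_k e^{2\alpha k}\|u\|_{Y(Q_k)}^2<\infty$. In mixed norms such as $L^1H^\sigma$, the first space refers to $t$ and the second to $x$. Fix a smooth $\chi(t)$ which vanishes for $t\leq0$ and equals $1$ for $t\geq1$, and put
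\begin{align*}
 H^{\sigma,\alpha}&=\ell^2_\alpha H^\sigma, & \cN^{\sigma,\alpha}&=\ell^2_\alpha N^\sigma,\quad N^\sigma=L^1H^{\sigma-1}\cap H^{\sigma-2},\\
 \cX^{\sigma,\alpha}&=\R\chi\oplus H^{\sigma,\alpha}, & \cX_*^{\sigma,\alpha}&=\R\chi\oplus\ell^2_\alpha(H^\sigma\cap L^\infty\cH^\sigma).
\end{align*}
The spaces on the left are those of \cite{H16}. Metrics are measured in the norm $\|g\|_{\Hul^\sigma}=\sup_k\|g\|_{H^\sigma(Q_k)}$.

Call a metric \emph{outgoing} if $dt$ and the outward conormal of $\R\times\pa X$ are timelike and have the same time orientation. Fix a smooth outgoing metric $g_1$ on $[-1,\infty)\times\bar X$ such that $g_1-g_\dS$ tends to $0$ with all derivatives as $t\to\infty$. Our main theorem is the following.

\begin{thm}\label{ThmMain}
Let $n\geq2$, $s>\frac12\max(n+1,5)$ and $0<\alpha<1$. There is $C_L>0$ with the following property. Let $g,q$ be maps defined near $0\in\cX^{s,\alpha}$, with $q(0)=0$ and $\|g(0)-g_1\|_{\Hul^s}\leq C_L$. Suppose that for some $C_g$ and for $\sigma\in\{s-1,s\}$,
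\begin{align*}
 \|g(u)-g(v)\|_{\Hul^\sigma}&\leq C_g\|u-v\|_{\cX^{\sigma,\alpha}},\\
 \|q(u)-q(v)\|_{\cN^{\sigma,\alpha}}&\leq C_L\|u-v\|_{\cX^{\sigma,\alpha}}.
\end{align*}
Then for all small $R>0$ there is $C_f>0$ such that, whenever $\|f\|_{\cN^{s,\alpha}}\leq C_f$, the equation
\begin{equation}\label{EqMain}
 \Box_{g(u)}u=f+q(u)
\end{equation}
has exactly one solution with $\|u\|_{\cX^{s,\alpha}}\leq R$. The map $f\mapsto u$ is continuous from $\cN^{s,\alpha}$ to $\cX^{s,\alpha}$, and Lipschitz for the norms of $\cN^{s-1,\alpha}$ and $\cX^{s-1,\alpha}$.

The same holds for complex-valued $u$, and with $\cX_*$ in place of $\cX$ throughout.
\end{thm}

Since $H^{\sigma-1,\alpha}\subset\cN^{\sigma,\alpha}$ and $C^\infty(\bar X)+H^{\sigma,\alpha}\subset\Hul^\sigma$, this contains \cite[Theorem~1.2]{H16} on our domain. (The conditions on $q(0)$ and $g(0)$ are implicit there.) For $n\geq4$ it saves $13/2$ derivatives. In addition, continuous dependence holds in $\cX^{s,\alpha}$ rather than $\cX^{s-1,\alpha}$, and the metrics $g(u)$ need not converge as $t\to\infty$.

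\begin{thm}\label{ThmSharp}
\begin{enumerate}
\item Theorem~\ref{ThmMain} fails for $1\leq s\leq(n+1)/2$, even with $q=0$. More precisely, there is a Lipschitz map $g\colon\cX^{0,\alpha}\to g_\dS+H^{s,\alpha}$ with smooth values and $g(0)=g_\dS$, and there are $f_j\in C_c^\infty$ tending to $0$ in $H^{s-1,\alpha}$, such that any solutions of $\Box_{g(u_j)}u_j=f_j$ satisfy $\|u_j\|_{\cX^{s,\alpha}}\to\infty$.
\item Theorem~\ref{ThmRough}(1) fails for $n=4$, $s=2$. There are smooth data, arbitrarily small in $\cH^2(X)$, for which
\begin{equation}\label{EqBlowup}
 \Box_{g_\dS}u=2(\pa_tu+x\cdot\nabla u)^2+2|\nabla u|^2
\end{equation}
has no global $H^2$ solution.
\end{enumerate}
\end{thm}

The difficulty in a perturbative proof is that the wave propagator over a time $T$ is not a norm continuous function of the metric. We show that its discontinuity on $\cH^\sigma(X)$ has size at most $C\Gamma(T)^{\sigma-1/2}$, where $\Gamma(T)$ is the largest factor by which frequencies are multiplied along null-geodesics of $g_0$. The constant $C$ does not depend on $T$, and the perturbation $h$ only has to be small in $\|h\|_{L^\infty}+\|\pa h\|_{L^1L^\infty}$.

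On de Sitter space, $\Gamma(T)=e^{-T}$, so the perturbed propagator is a contraction modulo constants for large $T$. On Kerr--de Sitter space, trapping only allows $\Gamma(T)\leq C$. The top norm then grows at most at a small exponential rate, which we balance against the decay of a lower norm. We control $\pa h$ by Sobolev embedding if $s>(n+1)/2$, and by the Strichartz estimates of Smith and Tataru \cite{ST} if $s>n/2$.

We now describe earlier work. The linear theory behind \cite{H16} is due to Vasy \cite{Vas}, and semilinear equations were treated by Baskin \cite{Bas} and by Hintz and Vasy \cite{HV15}. Using Nash--Moser iteration, Hintz and Vasy \cite{HV16} solved quasilinear equations on slowly rotating Kerr--de Sitter spaces for smooth forcing which is small in $H^{12}$. This extends to the full subextremal range by the work of Petersen and Vasy \cite{PV} and the recent mode stability theorem of Hintz \cite{H26}. On Schwarzschild--de Sitter space, Mavrogiannis \cite{Mav} reached $H^9$ for quasilinear and $H^7$ for semilinear equations. The papers \cite{HV16,Mav} also let the metric depend on $du$, which we do not. The stability proofs for the Einstein equations \cite{HV18,Fang} work at high regularity as well. To our knowledge, the local well-posedness exponent of \cite{ST} has not been reached before for these global problems.

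Several of our arguments have precedents. That the geodesic flow governs the essential spectrum of a smooth hyperbolic evolution is classical, see Koch and Tataru \cite{KT}. At a horizon this is the red-shift effect \cite{DR,Vas}. Burq, Dehman and Le Rousseau \cite{BDL} proved, in a similar spirit, that observability survives small Lipschitz perturbations of a metric. Iteration over time slabs with a slowly growing top energy is used in \cite{Mav}. Our proof of continuous dependence follows the scheme of Kato \cite{Kato}, and Theorem~\ref{ThmSharp}(2) adapts the mechanism of Lindblad's counterexamples \cite{Lin}.

\subsection{Outline of the paper}
Standard estimates are collected in \S\ref{SecPrelim}. The perturbation estimate is proved in \S\ref{SecProp}, and the two stationary backgrounds are analyzed in \S\ref{SecModels}. Theorems~\ref{ThmMain}, \ref{ThmRough} and \ref{ThmSharp} are proved in \S\S\ref{SecGlobal}, \ref{SecRough} and \ref{SecSharp}, respectively. Apart from textbook material we use two known results, stated as Theorems~\ref{ThmKdSInput} and \ref{ThmST}. They are only needed for Theorem~\ref{ThmRough}.

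\section{Function spaces and energy estimates}\label{SecPrelim}

We write $\|\cdot\|_\sigma$ and $\|\cdot\|_{\sigma,X}$ for the norms of $\cH^\sigma(\R^d)$ and $\cH^\sigma(X)$. Spaces on domains are defined by restriction. Let $\av U$ be the mean over $X$ of the first component of $U$. Then
\[
 |U|_\sigma:=\|U-\av U\|_{\sigma,X}
\]
is equivalent to the norm of $\cH^\sigma(X)/\R$. Let $\Ext$ be Stein's extension operator for $X$, followed by a fixed cutoff. It is bounded on $H^\sigma$ for $\sigma\geq0$, on $L^\infty$ and on $W^{1,\infty}$. Greek indices run from $0$ to $d$, Latin ones from $1$ to $d$, and $\pa_0=\pa_t$. We put $J=(1-\Delta_x)^{1/2}$, and $\Psi^m$ denotes pseudodifferential operators in $x$ with symbols in $S^m_{1,0}$.

\subsection{Products and commutators}
The following facts can be found in \cite[Chapter~2]{BCD}, \cite[\S3.6]{Tay} and \cite{KP}. In dimension $m$,
\begin{equation}\label{EqProd}
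 H^{r_1}\cdot H^{r_2}\subset H^r\quad\text{if }r_1+r_2>0,\ r\leq\min(r_1,r_2),\ r_1+r_2-r>m/2.
\end{equation}
For $r\geq0$ and $F\in C_c^\infty$, the Moser estimates state
\begin{gather*}
 \|vw\|_{H^r}\lesssim\|v\|_{L^\infty}\|w\|_{H^r}+\|v\|_{H^r}\|w\|_{L^\infty},\\
 \|F(x,c+v)-F(x,c)\|_{H^r}\leq C(\|v\|_{L^\infty})\|v\|_{H^r}.
\end{gather*}
For $r>0$, the paraproduct decomposition also gives
\begin{equation}\label{EqBony}
 \|vw\|_{H^r}\lesssim\|v\|_{L^\infty}\|w\|_{H^r}+\|v\|_{H^{r+1}}\|w\|_{B^{-1}_{\infty,\infty}}.
\end{equation}
Finally, on $\R^d$, for $A\in\Psi^0$ and $\sigma\geq1$,
\begin{align}
 \|[A,h]\pa_jv\|_{L^2}&\lesssim\|h\|_{W^{1,\infty}}\|v\|_{L^2},\label{EqCalderon}\\
 \|[J^{\sigma-1},h]\pa_jv\|_{L^2}&\lesssim\|h\|_{W^{1,\infty}}\|v\|_{H^{\sigma-1}}+\|h\|_{H^\sigma}\|v\|_{L^\infty},\label{EqKP}\\
 \|[J^{\sigma-1},h]\pa_jv\|_{L^2}&\lesssim\|h\|_{H^r}\|v\|_{H^{\sigma-1}},\qquad r>\tfrac d2+1,\ \sigma\leq r+1.\label{EqKato}
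\end{align}
To obtain \eqref{EqKP}, write the commutator as $[J^{\sigma-1}\pa_j,h]v-J^{\sigma-1}(v\pa_jh)$ and use the Kato--Ponce and Moser estimates.

\subsection{The operators}\label{SsOps}
With $G_0^{\mu\nu}=g_0^{\mu\nu}/g_0^{00}$ and $\rho=g_0^{00}|g_0|^{1/2}>0$, let
\[
 P_0=(g_0^{00})^{-1}\Box_{g_0}=\rho^{-1}\pa_\mu\rho G_0^{\mu\nu}\pa_\nu,\qquad G_0(\tau,\xi)=(\tau+b\cdot\xi)^2-|\xi|_a^2.
\]
Extend $\rho>0$, $b$ and the positive definite matrix $a$ to $\R^d$ so that they are constant outside a compact set. For real functions $h=(h^{\mu j})$ on $[0,T]\times\R^d$, write $h\pa^2=h^{\mu j}\pa_\mu\pa_j$ and
\begin{gather*}
 |h|_T=\|h\|_{L^\infty}+\|\pa h\|_{L^1L^\infty},\\
 P_h=P_0+h\pa^2,\qquad P_{h,\sigma}=P_0+J^{1-\sigma}h\pa^2J^{\sigma-1}.
\end{gather*}
The $H^{\sigma-1}$-norm of $(P_h-P_{h,\sigma})u$ is controlled by \eqref{EqKP} or \eqref{EqKato}.

When $|h|_T$ is small, the classical energy method shows that the Cauchy problem for $P_h$ is well-posed in $C([0,T];\cH^1)$. The operator $J^{\sigma-1}P_{h,\sigma}J^{1-\sigma}$ differs from $P_h$ by a bounded map $\cH^1\to L^2$. Hence for every $\sigma\in\R$, the Cauchy problem for $P_{h,\sigma}$ is well-posed in $C([0,T];\cH^\sigma)$, and
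\begin{equation}\label{EqEnergy}
 M_\sigma(u):=\sup_{0\leq t\leq T}\|u[t]\|_\sigma\leq C_T\bigl(\|u[0]\|_\sigma+\|P_{h,\sigma}u\|_{L^1H^{\sigma-1}}\bigr).
\end{equation}
This remains true with any smooth hyperbolic operator in place of $P_0$.

Both metrics $g_0$ are outgoing, and this persists under perturbations which are small in $L^\infty$. The energy flux through $\pa X$ therefore has a sign, so finite energy solutions in $[0,T]\times X$ are determined by their data and forcing over $X$. In particular, $P_0$ defines a semigroup $S(t)$ on $\cH^\sigma(X)$, $\sigma\geq1$, which fixes constants.

After division by $g^{00}(x,u)$, equation \eqref{EqPDE} reads
\begin{equation}\label{EqNormalized}
 P_0u+h(x,u)\pa^2u=k^\mu(x,u)\pa_\mu u+k^{\mu\nu}(x,u)\pa_\mu u\,\pa_\nu u,
\end{equation}
with $h(x,0)=0$ and $k^\mu(x,0)=0$. Our solutions will be small in $L^\infty$. We may thus extend and cut off $h,k^\mu,k^{\mu\nu}$ so that they lie in $C_c^\infty(\R^d\times\R)$ and $h$ is uniformly small.

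\section{Propagation of energy for non-smooth operators}\label{SecProp}

Let $\Phi_t$ be the Hamilton flow of $b\cdot\xi+|\xi|_a$, with trajectories $(x(t),\xi(t))$, and put
\[
 \Gamma(T)=\sup\bigl\{|\xi(T)|/|\xi(0)|\colon x(T)\in\bar X\bigr\}>0.
\]
Since $g_0$ is outgoing, these trajectories lie over $\bar X$ for $0\leq t\leq T$. Let $\Pi_\lambda$ be the Fourier projection to $|\xi|\leq\lambda$. \emph{In this section, constants $C$ without a subscript do not depend on $T$.}

\begin{thm}\label{ThmPert}
Let $\sigma\geq1$. For every $T>0$ there are $\eps_T,C_T,\lambda>0$ such that the following holds. If $|h|_T\leq\eps_T$, $u\in C([0,T];\cH^\sigma)$ and $F=P_{h,\sigma}u\in L^1H^{\sigma-1}$, then
\begin{equation}\label{EqPert}
 \|u[T]-S(T)u[0]\|_{\sigma,X}\leq C\,\Gamma(T)^{\sigma-1/2}\|u[0]\|_\sigma+C_T\|F\|_{L^1H^{\sigma-1}}.
\end{equation}
The same estimate holds with $S(T)\Pi_\lambda u[0]$ in place of $S(T)u[0]$.
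\end{thm}

We first prove a version with a lower order error. Write $\|F\|=\|F\|_{L^1H^{\sigma-1}}$.

\begin{lemma}\label{LemmaPert}
For $u,F$ as above and small $|h|_T$,
\begin{multline}\label{EqLY}
 \|u[T]\|_{\sigma,X}^2\leq C\,\Gamma(T)^{2\sigma-1}\|u[0]\|_\sigma^2\\
 +C_TM_\sigma(u)\bigl(M_{\sigma-1}(u)+|h|_TM_\sigma(u)+\|F\|\bigr).
\end{multline}
\end{lemma}

\begin{proof}
We may take $u$ real. By Friedrichs' lemma we may also mollify $u$ in $x$, which justifies the computations below. Let $\cO$ denote any quantity bounded by the second line of \eqref{EqLY}.

\textbf{Step 1. Reduction to first order.} Let $\sD=\pa_t+b\cdot\nabla+\frac12\operatorname{div}b$ and $\sA=(1-\pa_ia^{ij}\pa_j)^{1/2}$. The operators $\rho^{1/2}P_0\rho^{-1/2}$ and $\sD^2+\sA^2$ are real, formally self-adjoint and have the same principal part, so they differ by a function. Put
\[
 w=(\sA^{-1}\sD-i)\sA^{1/2}\rho^{1/2}u.
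\]
Taking imaginary and real parts shows that $\|w(t)\|_{H^{r-1/2}}\simeq\|u[t]\|_r$ for each $r$. In particular, $\|w(t)\|_{H^{\sigma-1}}^2=\cO$.

We have $\sA^{\pm1/2}\sD\sA^{\mp1/2}=\sD+K_\pm$ with $K_\pm\in\Psi^0$ and $K_++K_-\in\Psi^{-1}$. Therefore
\begin{align*}
 (\sD+i\sA)w&=\sA^{-1/2}\bigl((\sD+K_+)(\sD+K_-)+\sA^2\bigr)\rho^{1/2}u\\
 &=\sA^{-1/2}\rho^{1/2}P_0u+r_1,\qquad \|r_1\|_{H^{\sigma-1/2}}\leq CM_{\sigma-1}(u).
\end{align*}

\textbf{Step 2. The transported energy.} Choose $\psi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $\bar X$, and let
\[
 \mathsf e(t)=\bigl(\psi(x)^2|\xi|^{2\sigma-1}\bigr)\circ\Phi_{T-t}.
\]
Taking $\supp\psi$ close to $\bar X$, we arrange $\mathsf e(0)\leq2\Gamma(T)^{2\sigma-1}|\xi|^{2\sigma-1}$. Let $E(t)\in\Psi^{2\sigma-1}$ be a smooth family of symmetric operators with principal symbol $\mathsf e(t)$. Since $\mathsf e$ is constant along the flow, $[\sD+i\sA,E]\in\Psi^{2\sigma-2}$. As $\sD+i\sA-\pa_t$ is skew-symmetric,
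\[
 \frac{d}{dt}\la Ew,w\ra=\la[\sD+i\sA,E]w,w\ra+2\Re\la(\sD+i\sA)w,Ew\ra.
\]
Let $z=J^{\sigma-1}u$ and $y=J^{1-\sigma}\rho^{1/2}\sA^{-1/2}Ew$. Then $J^{\sigma-1}P_0u=J^{\sigma-1}F-h\pa^2z$ and $\|y\|_{L^2}\leq C_TM_\sigma(u)$. Hence
\begin{equation}\label{EqIdentity}
 \la Ew,w\ra\Big|_0^T=-2\Re\int_0^T\la h\pa^2z,y\ra\,dt+\cO.
\end{equation}

\textbf{Step 3. The non-smooth term.} We claim that the integral in \eqref{EqIdentity} is $\cO$. By the definition of $w$, we have $y=B_0\pa_tz+B_1z$, where $B_0\in\Psi^0$ has a real principal symbol and $B_1\in\Psi^1$ a purely imaginary one. Thus
\[
 y=\sum_\nu A_\nu\pa_\nu z+r_2,\qquad A_\nu(t)=A_\nu(t)^*\in\Psi^0,\quad\|r_2\|_{H^1}\leq C_TM_\sigma(u).
\]
Integrating by parts once in $x$ shows that $r_2$ contributes $\cO$.

Fix $\mu,j,\nu$, write $z_\mu=\pa_\mu z$, and let $B=\frac12(A_\nu h^{\mu j}+h^{\mu j}A_\nu)$. The form $(v,v')_B=\Re\la Bv,v'\ra$ is symmetric. By \eqref{EqCalderon},
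\[
 \Re\int_0^T\la h^{\mu j}\pa_jz_\mu,A_\nu z_\nu\ra\,dt=\int_0^T(\pa_jz_\mu,z_\nu)_B\,dt+\cO.
\]
Put $I_\kappa(v,v')=\int_0^T\bigl((\pa_\kappa v,v')_B+(v,\pa_\kappa v')_B\bigr)dt$. The operator norm of $B$ on $L^2$, and the time integral of that of $[\pa_\kappa,B]$, are at most $C_T|h|_T$. Integration by parts therefore gives
\[
 |I_\kappa(v,v')|\leq C_T|h|_T\|v\|_{L^\infty L^2}\|v'\|_{L^\infty L^2}.
\]
By the symmetry of the form,
\[
 2\int_0^T(\pa_jz_\mu,z_\nu)_B\,dt=I_\mu(z_j,z_\nu)+I_j(z_\mu,z_\nu)-I_\nu(z_\mu,z_j)=\cO,
\]
which proves the claim.

\textbf{Step 4. The endpoints.} By the sharp G\aa rding inequality,
\[
 \la Ew,w\ra|_{t=0}\leq2\Gamma(T)^{2\sigma-1}\|w(0)\|_{H^{\sigma-1/2}}^2+\cO.
\]
At $t=T$, apply the norm equivalence of Step 1 to $\psi u$ and commute with $\psi$. This gives
\[
 \|u[T]\|_{\sigma,X}^2\leq\|\psi u[T]\|_\sigma^2\leq C\|\psi w(T)\|_{H^{\sigma-1/2}}^2+\cO=C\la Ew,w\ra|_{t=T}+\cO.
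\]
Together with \eqref{EqIdentity} and Step 3, this proves \eqref{EqLY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPert}]
Let $\lambda\geq1$, let $u_\lambda$ solve $P_0u_\lambda=0$ with data $\Pi_\lambda u[0]$, and put $v=u-u_\lambda$ and $W=\|u[0]\|_\sigma+\|F\|$. By \eqref{EqEnergy}, $M_\sigma(u)+M_\sigma(v)\leq C_TW$ and $M_{\sigma+1}(u_\lambda)\leq C_T\lambda W$. The latter implies
\[
 \|P_{h,\sigma}v\|_{L^1H^{\sigma-1}}\leq\|F\|+C_T\lambda|h|_TW.
\]
Lipschitz functions are multipliers on $H^{-1}$, so $P_0v=P_0u$ has norm at most $\|F\|+C_T|h|_TW$ in $L^1H^{\sigma-2}$. Also $\|v[0]\|_{\sigma-1}\leq W/\lambda$. Thus \eqref{EqEnergy} for $P_0$ gives
\[
 M_{\sigma-1}(v)\leq C_T\bigl(\|F\|+(\lambda^{-1}+|h|_T)W\bigr).
\]
Lemma~\ref{LemmaPert}, applied to $v$, now yields
\[
 \|v[T]\|_{\sigma,X}^2\leq C\,\Gamma(T)^{2\sigma-1}\|u[0]\|_\sigma^2+C_TW\|F\|+C_T(\lambda^{-1}+\lambda|h|_T)W^2.
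\]
Choose first $\lambda$ and then $\eps_T$ so that $C_T(\lambda^{-1}+\lambda\eps_T)\leq\Gamma(T)^{2\sigma-1}$. Young's inequality gives the estimate with $\Pi_\lambda$. Applying it also with $h=0$ and $F=0$, we get \eqref{EqPert} from the triangle inequality.
\end{proof}

\section{The stationary models}\label{SecModels}

\subsection{De Sitter space}
With $D=\pa_t+x\cdot\nabla$, we have $P_0=D^2+dD-\Delta$ over $X$. The decay rate in the next lemma is well known, cf.\ \cite{Vas}; we give a proof in the norms we need.

\begin{lemma}\label{LemmadS}
For $g_0=g_\dS$, we have $\Gamma(T)=e^{-T}$, and $|S(t)U|_\sigma\leq Ce^{-t}|U|_\sigma$ for $\sigma>3/2$.
\end{lemma}

\begin{proof}
The flow satisfies $\dot\xi=-\xi$, which gives the first claim. For the second, solve $(D^2+dD-\Delta)u=0$ on all of $\R^d$ with data $\Ext(U-\av U)$. The Fourier transform $v(t,\eta)$ of $y\mapsto u(t,e^ty)$ satisfies $v''+dv'+\omega^2v=0$, where $\omega=e^{-t}|\eta|$ is the frequency in $x$. Let
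\[
 \sE=|v'|^2+\omega^2|v|^2,\qquad \tilde\sE=\sE+(d-1)\Re(v\bar v').
\]
Then $\sE'\leq-2\sE$ and $\tilde\sE'=-(d+1)\tilde\sE+(d-1)\Re(v\bar v')$, with $|v\bar v'|\leq\sE/2\omega$. On the time interval where $\omega\geq d$, we have $\tilde\sE\simeq\sE$ and $\int\omega^{-1}dt\leq1$. Using $\tilde\sE$ there and $\sE$ afterwards, we find
\[
 \sE(t)\leq\begin{cases}Ce^{-(d+1)t}\sE(0),&\omega\geq d,\\ Ce^{-2t}\la\eta\ra^{1-d}\sE(0),&\omega\leq d.\end{cases}
\]
Moreover, $\int\la\eta\ra^{2\sigma-2}\sE(0)\,d\eta\leq C|U|_\sigma^2$.

The part of $(Du,\nabla u)$ with $\omega\geq d$ has squared $H^{\sigma-1}$-norm at most
\[
 Ce^{dt}\int_{\omega\geq d}\omega^{2\sigma-2}\sE(t)\,d\eta\leq Ce^{-(2\sigma-1)t}|U|_\sigma^2.
\]
The part with $\omega\leq d$ is bounded in $C^k(\R^d)$ by $C_k\int_{\omega\leq d}\sE(t)^{1/2}d\eta$. By Cauchy--Schwarz this is at most $C_ke^{-t}|U|_\sigma$, since $\sigma>3/2$. Poincar\'e's inequality on $X$ finishes the proof.
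\end{proof}

\subsection{Kerr--de Sitter space}\label{SsKdS}
We follow \cite[\S\S1--2]{PV}. The parameters $\Lambda,\mathfrak m>0$ and $\mathfrak a\in\R$ are subextremal if
\[
 \Delta_r=(r^2+\mathfrak a^2)(1-\Lambda r^2/3)-2\mathfrak mr
\]
has four distinct real roots. The two largest, $r_e<r_c$, are the horizons, and $X=\{r_e-\delta<r<r_c+\delta\}$ with $\delta$ small. In coordinates $(t_*,r,\theta,\phi_*)$, the dual metric is a non-vanishing multiple of
\[
 p=\Delta_r\xi_r^2-2\mathfrak f\,\Xi\,\xi_r-\frac{1-\mathfrak f^2}{\Delta_r}\Xi^2+\mathcal K,\qquad \Xi=\mathfrak b\bigl((r^2+\mathfrak a^2)\tau+\mathfrak a\xi_\phi\bigr),
\]
where
\[
 \mathcal K=\Delta_\theta\xi_\theta^2+\frac{\mathfrak b^2(\mathfrak a\tau\sin^2\theta+\xi_\phi)^2}{\Delta_\theta\sin^2\theta},\quad \Delta_\theta=1+\tfrac{\Lambda\mathfrak a^2}{3}\cos^2\theta,\quad\mathfrak b=1+\tfrac{\Lambda\mathfrak a^2}{3}.
\]
The function $\mathfrak f(r)$ satisfies $\mathfrak f(r_e)=-1$, $\mathfrak f(r_c)=1$ and is chosen so that $dt_*$ is timelike.

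We take $t=t_*$, and we let $x\in\R^3$ have polar coordinates $r$, $\theta$ and $\phi_*-\mathfrak at_*/(r_0^2+\mathfrak a^2)$, where $r_0\in(r_e,r_c)$ is the critical point of $\Delta_r$. Thus $\pa_t$ is the Killing vector field used in \cite{PV}.

\begin{lemma}\label{LemmaKdSFlow}
On subextremal Kerr--de Sitter space, $\sup_{T>0}\Gamma(T)<\infty$.
\end{lemma}

\begin{proof}
The rotation in the definition of $x$ does not change $|\xi|$, so we may use the coordinate $\phi_*$. The quantities $\tau$, $\xi_\phi$ and $\mathcal K$ are conserved, hence so is $I=(\tau^2+\mathcal K)^{1/2}$. On $\{p=0\}$ we have $|\xi|\simeq|\xi_r|+I$.

Suppose $|\xi_r|\geq KI$ with $K$ large. Then $p=0$ forces $\Delta_r=O(K^{-1})$, so $r$ is close to $r_e$ or $r_c$, and
\[
 \frac{d\xi_r}{dt}=-\frac{\pa_rp}{\pa_\tau p}=\Bigl(\frac{\Delta_r'}{2\mathfrak b\mathfrak f(r^2+\mathfrak a^2)}+O(K^{-1})\Bigr)\xi_r.
\]
The factor in parentheses is negative, because $\Delta_r'/\mathfrak f<0$ at both horizons. Hence $|\xi_r(t)|\leq\max(|\xi_r(0)|,KI)$.
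\end{proof}

Let $S_c(t)$ be the propagator of $\Box_{g(\cdot,c)}-q^\mu(\cdot,c)\pa_\mu$, the linearization of \eqref{EqPDE} at a small constant $c$. We use the following known decay estimate, in which any finite loss of derivatives is acceptable.

\begin{thm}[\cite{HV16,PV,H26}]\label{ThmKdSInput}
On subextremal Kerr--de Sitter space, there are $N_0,C,\gamma_*>0$ such that for all sufficiently small $|c|$,
\[
 |S_c(t)U|_1\leq Ce^{-\gamma_*t}\|U\|_{N_0,X},\qquad t\geq0.
\]
\end{thm}

This is the case of smooth stationary coefficients in the bound for the forward solution operator in \cite[\S5.1]{HV16}, applied to $\chi u$. That bound is uniform for small perturbations of $\Box_{g_0}$ which annihilate constants. It assumes certain properties of the null-geodesic flow, and mode stability. The former are verified for all subextremal parameters in \cite{PV}; see \S1.2.3 there. The latter is \cite[Theorem~1.1]{H26}; for $|\mathfrak a|\ll\mathfrak m$, \cite{HV16} alone suffices.

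We now make the loss arbitrarily small.

\begin{prop}\label{PropKdS}
Let $g_0$ be a subextremal Kerr--de Sitter metric.
\begin{enumerate}
\item If $\sigma\geq1$ and $\eta>0$, then $|S_c(t)U|_\sigma\leq Ce^{\eta t}|U|_\sigma$, uniformly for small $c$.
\item If $\sigma>\sigma'\geq1$, there is $\gamma>0$ such that $|S_c(t)U|_{\sigma'}\leq Ce^{-\gamma t}|U|_\sigma$, uniformly for small $c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) First let $c=0$. By Theorem~\ref{ThmPert} and Lemma~\ref{LemmaKdSFlow}, the norm of $S(T)-S(T)\Pi_\lambda\Ext$ on $\cH^\sigma(X)$ is bounded independently of $T$. The subtracted operator maps $\cH^1(X)$ into every $\cH^k(X)$, so it is compact. Letting $T\to\infty$ through the integers, we see that $S(1)$ has essential spectral radius at most $1$ on the complexification of $\cH^\sigma(X)/\R$. We also obtain
\[
 |S((k+1)T)U|_\sigma\leq C|S(kT)U|_\sigma+C_T|S(kT)U|_1.
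\]
For smooth $U$, the last term is bounded in $k$ by Theorem~\ref{ThmKdSInput}. As $C$ is independent of $T$, the orbit of $U$ grows more slowly than any exponential.

Any point of the spectrum of $S(1)$ outside the closed unit disk is an isolated eigenvalue of finite multiplicity. Its Riesz projection must annihilate all smooth $U$, and these are dense. Hence there is no such point, which proves (1) for $c=0$.

For general $c$, apply \eqref{EqPert} with $h=h(\cdot,c)$ to the solution with data $\Ext(U-\av U)$. Here $\|F\|\leq C_T|c|\,|U|_\sigma$ by \eqref{EqKato} and \eqref{EqEnergy}, so
\[
 |S_c(T)U|_\sigma\leq(Ce^{\eta T/2}+C_T|c|)|U|_\sigma.
\]
This is at most $e^{\eta T}|U|_\sigma$ if we take $T$ large and then $c$ small. Iteration gives (1).

(2) Fix $\sigma''\in(\sigma',\sigma)$. Choose $\theta\in(0,1)$ so small that $(1-\theta)\sigma''+\theta N_0\leq\sigma$ and $(1-\theta)\sigma''+\theta\geq\sigma'$. Interpolate the operator $(1-\av)S_c(t)$ between Theorem~\ref{ThmKdSInput} and (1) at order $\sigma''$ with $\eta=\theta\gamma_*/2$. This gives the claim with $\gamma=\theta\gamma_*/2$.
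\end{proof}

\section{Global solvability on asymptotically de Sitter spaces}\label{SecGlobal}

In this section $g_0=g_\dS$, and $s,\alpha$ are as in Theorem~\ref{ThmMain}. We drop $\alpha$ from the notation for $\cX$, $\cX_*$ and $\cN$.

\subsection{The linear problem}
For $h$ defined on $(-1,\infty)\times X$, put
\[
 L_h=(g_1^{00})^{-1}\Box_{g_1}+h\pa^2=P_0+(h_1+h)\pa^2+k_1^\mu\pa_\mu.
\]
The coefficients $h_1,k_1$ are smooth and tend to $0$ with all derivatives as $t\to\infty$.

\begin{thm}\label{ThmLinear}
There are $\eps,C>0$ such that the following holds if $\|h\|_{\Hul^s}\leq\eps$. For $f\in\cN^s$, there is a unique $u=R_hf\in\cX^s$ with $L_hu=f$. For $\sigma\in\{s-1,s,s+1\}$, every $u\in\cX^s$ with $L_hu\in\cN^\sigma$ satisfies
\begin{equation}\label{EqLinear}
 \|u\|_{\cX_*^\sigma}\leq C\|L_hu\|_{\cN^\sigma}.
\end{equation}
\end{thm}

\begin{proof}
Uniqueness holds by \S\ref{SsOps}. Let $f\in\cN^\sigma$.

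\textbf{Step 1. Estimates on time slices.} We choose $T$ below. Let $t_k=t_0+kT$, with $t_0$ so large that $h_1,k_1$ are bounded by $\eps$ in $\Hul^{s+1}$ for $t\geq t_0$. Extend $h,h_1,k_1$ and $f$ in $x$ by $\Ext$. Since $s-1>d/2$, Sobolev embedding gives, on each interval $[t_k,t_{k+1}]$,
\[
 |h+h_1|_T+\|h+h_1\|_{L^1H^s}\leq C_T\eps.
\]
By \eqref{EqKato}, the norm of $L_h-P_{h+h_1,\sigma}\colon\cH^\sigma\to H^{\sigma-1}$ has time integral at most $C_T\eps$ there. So the Cauchy problem for $L_h$ is well-posed on this interval, with the estimate \eqref{EqEnergy}. The same holds on $[0,t_0]$, as a perturbation of $L_0$, after shrinking the bound on $h$.

We construct $u$ interval by interval. Put
\[
 c_k=\av u[t_k],\qquad A_k=|u[t_k]|_\sigma,\qquad f_k=\|f\|_{L^1([t_k,t_{k+1}];H^{\sigma-1})}.
\]
On $[t_k,t_{k+1}]\times X$, let $u=c_k+v$, where $L_hv=f$ and $v[t_k]=\Ext(u[t_k]-c_k)$. Since $\sigma>3/2$, Theorem~\ref{ThmPert} and Lemma~\ref{LemmadS} give
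\[
 A_{k+1}\leq(Ce^{-T}+C_T\eps)A_k+C_Tf_k.
\]
Choose $T$ and then $\eps$ so that the factor of $A_k$ is at most $\frac12e^{-\alpha T}$. Then the $\ell^2$-norm of $(e^{\alpha t_k}A_k)$ is at most $C\|f\|_{\cN^\sigma}$. Furthermore,
\[
 |c_{k+1}-c_k|+\sup_{t_k\leq t\leq t_{k+1}}\|u[t]-c_k\|_{\sigma,X}\leq C(A_k+f_k).
\]
As $\alpha>0$, the $c_k$ converge to some $c$, and summing the tails gives the same $\ell^2$ bound for $e^{\alpha t_k}(c_k-c)$. Therefore
\begin{equation}\label{EqSlices}
 |c|+\|u-c\chi\|_{\ell^2_\alpha L^\infty\cH^\sigma}\leq C\|f\|_{\cN^\sigma}.
\end{equation}

\textbf{Step 2. Regularity in time.} Let $v\in H^\sigma(Q_k)$. The coefficient of $\pa_t^2$ in $L_h$ is $1$, and $H^s\cdot H^{\sigma-2}\subset H^{\sigma-2}$ by \eqref{EqProd}. Hence, with all norms on $Q_k$,
\begin{align*}
 \|v\|_{H^\sigma}&\lesssim\|\pa_t^2v\|_{H^{\sigma-2}}+\|\nabla_xv\|_{H^{\sigma-1}}+\|v\|_{H^{\sigma-1}}\\
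 &\lesssim\|L_hv\|_{H^{\sigma-2}}+\|\nabla_xv\|_{H^{\sigma-1}}+\|v\|_{H^{\sigma-1}}.
\end{align*}
Extending $v$ in $x$ and $t$ and using the Fourier transform, we bound the last two terms by $\eta\|v\|_{H^\sigma}+C_\eta\|v\|_{L^2H^\sigma}$ for any $\eta>0$. Thus
\[
 \|v\|_{H^\sigma}\lesssim\|L_hv\|_{H^{\sigma-2}}+\|v\|_{L^2H^\sigma},
\]
uniformly in $k$. Taking $v=u-c$ and using \eqref{EqSlices}, we obtain \eqref{EqLinear} whenever $u\in H^\sigma(Q_k)$ for all $k$. This settles the case $\sigma=s-1$.

For $\sigma\geq s$, mollify the extensions of $h$ and $f$, keeping $f$ supported in $t\geq0$. The resulting solutions are smooth, hence uniformly bounded in $\cX_*^\sigma$. A weak limit solves $L_hu=f$ and satisfies \eqref{EqLinear}.
\end{proof}

\subsection{The quasilinear problem}
On $Q_k$ we have, for $\sigma\in\{s-1,s\}$,
\begin{equation}\label{EqSlabProd}
 H^{s-1}\cdot H^{\sigma-1}\subset N^\sigma,\qquad H^s\cdot N^\sigma\subset N^\sigma,\qquad H^\sigma\cdot N^s\subset N^\sigma.
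\end{equation}
Membership in $H^{\sigma-2}$ follows from \eqref{EqProd} in dimension $n$. For membership in $L^1H^{\sigma-1}$, use \eqref{EqProd} in dimension $d$, together with $H^r\subset L^2H^r$ and $s-1>d/2$ in the first case, and with $H^r\subset L^\infty H^{r-1/2}$ in the other two.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The proof is the same for $\cX$ and $\cX_*$, and it covers complex-valued $u$ because $L_h$ is real. Let $B_R$ be the closed ball of radius $R$ in $\cX^s$. Assume that $C_f\leq R$ and that $\vartheta=C_L+C_gR$ is small. The constants $C$ below do not depend on $C_L$, $C_g$ or $R$.

For $u\in B_R$, put $m(u)=1/g(u)^{00}$ and write
\[
 m(u)\Box_{g(u)}=L_{h(u)}+k(u)^\mu\pa_\mu.
\]
Here $m,h$ are smooth functions of $(t,x,g)$, and $k$ is smooth in $(t,x,g)$ and affine in $\pa g$. Both $h$ and $k$ vanish for $g=g_1$. By \eqref{EqProd} and the Moser estimates, $\|h(u)\|_{\Hul^s}+\|k(u)\|_{\Hul^{s-1}}\leq C\vartheta$. Likewise, for $\sigma\in\{s-1,s\}$, the maps $m,h\colon B_R\to\Hul^\sigma$ and $k\colon B_R\to\Hul^{\sigma-1}$ are Lipschitz for the $\cX^\sigma$-norm, with constant $CC_g$.

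Equation \eqref{EqMain} is thus equivalent to
\[
 u=\mathcal Tu:=R_{h(u)}\cF(u,f),\qquad \cF(u,f)=m(u)(f+q(u))-k(u)^\mu\pa_\mu u.
\]
Since $\pa\colon\cX^\sigma\to H^{\sigma-1,\alpha}$ is bounded, \eqref{EqSlabProd} gives
\begin{align}
 \|\cF(u,f)-\cF(v,f')\|_{\cN^\sigma}&\leq C\vartheta\|u-v\|_{\cX^\sigma}+C\|f-f'\|_{\cN^\sigma},\label{EqFLip}\\
 \|(h-h')\pa^2w\|_{\cN^{s-1}}&\leq C\|h-h'\|_{\Hul^{s-1}}\|w\|_{\cX^s}.\label{EqhLip}
\end{align}

\textbf{Step 1. Existence and uniqueness.} By \eqref{EqLinear} and \eqref{EqFLip}, $\|\mathcal Tu\|_{\cX^s}\leq C(\vartheta R+C_f)$. So $\mathcal T$ maps $B_R$ to itself if $\vartheta$ and $C_f/R$ are small. Next,
\[
 L_{h(u)}(\mathcal Tu-\mathcal Tv)=\cF(u,f)-\cF(v,f)-(h(u)-h(v))\pa^2\mathcal Tv,
\]
which yields $\|\mathcal Tu-\mathcal Tv\|_{\cX^{s-1}}\leq C\vartheta\|u-v\|_{\cX^{s-1}}$. The ball $B_R$ is complete in the $\cX^{s-1}$-norm, so $\mathcal T$ has a unique fixed point in it. The same computation with two forcing terms gives the Lipschitz dependence.

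\textbf{Step 2. Continuity in the top norm.} Let $f_i\to f$ in $\cN^s$, with solutions $u_i,u$. By Step 1, $h^{(i)}:=h(u_i)$ tends to $h:=h(u)$ in $\Hul^{s-1}$. For $F\in\cN^{s+1}$, the sequence $(R_{h^{(i)}}-R_h)F$ is bounded in $\cX^{s+1}$, and it tends to $0$ in $\cX^{s-1}$ by \eqref{EqLinear} and \eqref{EqhLip}. By interpolation it tends to $0$ in $\cX^s$. This extends to all $F\in\cN^s$, since $\cN^{s+1}$ is dense and the operators are uniformly bounded. Finally,
\[
 u_i-u=R_{h^{(i)}}\bigl(\cF(u_i,f_i)-\cF(u,f)\bigr)+(R_{h^{(i)}}-R_h)\cF(u,f).
\]
Thus \eqref{EqFLip} gives $\|u_i-u\|_{\cX^s}\leq C\vartheta\|u_i-u\|_{\cX^s}+o(1)$, and $u_i\to u$ in $\cX^s$.
\end{proof}

\begin{rmk}
The version with $\cX_*$ covers smooth local metrics $g(x,u)$ and smooth $q(x,u,\pa u)$ with $q(x,u,0)=0$ and $\pa_pq(x,0,0)=0$, in the whole range of $s$. Indeed, $q(u)-q(v)=\beta^\mu\pa_\mu(u-v)+\beta(u-v)$, where $\|\beta^\mu\|_{\Hul^{s-1}}+\|\beta\|_{H^{s-1,\alpha}}\leq CR$ by the Moser estimates, because $\cX^s_*$ controls $\pa u$ in $\ell^2_\alpha(H^{s-1}\cap L^\infty)$. Now use \eqref{EqSlabProd}.
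\end{rmk}

\section{Quasilinear wave equations with rough Cauchy data}\label{SecRough}

Throughout this section, $d\in\{3,4,5\}$ and $s>s_0>n/2$.

\subsection{Solutions on time slabs}
We use the following result of Smith and Tataru \cite[Definition~1.1 and Theorem~1.2]{ST}. The unknown may be vector-valued as long as the principal part is scalar; cf.\ \cite[\S1.2]{AIT}.

\begin{thm}\label{ThmST}
Consider $G^{\mu\nu}(\mathbf u)\pa_\mu\pa_\nu\mathbf u=Q^{\mu\nu}(\mathbf u)(\pa_\mu\mathbf u,\pa_\nu\mathbf u)$ on $\R\times\R^d$, where $G$ is Lorentzian, $dt$ is timelike, $G^{00}=1$, and $G,G^{-1},Q$ are bounded with all derivatives. Let $\sigma>n/2$ and $R>0$. There are $T_0,C>0$ such that data of $\cH^\sigma$-norm at most $R$ have a unique solution $\mathbf u\in C([0,T_0];\cH^\sigma)$ with $\pa\mathbf u\in L^2L^\infty$, and these norms are at most $C$.

Moreover, for $1\leq r\leq\sigma+1$, the equation $G^{\mu\nu}(\mathbf u)\pa_\mu\pa_\nu\phi=0$ is well-posed in $\cH^r$, and for $\kappa<r-\frac{d-1}2$ and $t'\in[0,T_0]$,
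\[
 \sup_t\|\phi[t]\|_r+\|J^\kappa\phi\|_{L^2L^\infty}+\|J^{\kappa-1}\pa\phi\|_{L^2L^\infty}\leq C\|\phi[t']\|_r.
\]
\end{thm}

Write \eqref{EqNormalized} as
\[
 \mathcal G_uu=\ell^\mu(x,u)\pa_\mu u+k^{\mu\nu}(x,u)\pa_\mu u\,\pa_\nu u,\qquad \mathcal G_u=G^{\mu\nu}(x,u)\pa_\mu\pa_\nu.
\]
To bring this into the above form, add unknowns $Y^0,\dots,Y^d$ solving $G^{\mu\nu}\pa_\mu\pa_\nu Y=0$, replace $x$ by $(Y^1,\dots,Y^d)$ in all coefficients, and multiply the term $\ell^\mu\pa_\mu u$ by $\pa_tY^0$. Prescribe the data of $(u,t,x)$, cut off outside a large ball. By finite speed of propagation, $Y=(t,x)$ on any given bounded region if the ball is large enough.

Thus Theorem~\ref{ThmST} applies to \eqref{EqNormalized} for $u=c+v$, when $|c|\leq1$ and $v,\phi$ are supported in a fixed ball. The constants are uniform in $c$. Put
\begin{align*}
 \|\phi\|_{Z_1}&=\sup_t\|\phi[t]\|_{s_0}+\|\pa\phi\|_{L^2L^\infty},\\
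 \|\phi\|_{Z_0}&=\sup_t\|\phi[t]\|_{s_0-1}+\|\phi\|_{L^2L^\infty}+\|\pa\phi\|_{L^2B^{-1}_{\infty,\infty}}.
\end{align*}
With $\sigma=s_0$, Duhamel's formula gives, on subintervals $[t',t'']$ of $[0,T_0]$,
\begin{equation}\label{EqStrichartz}
 \|\phi\|_{Z_i}\leq C\bigl(\|\phi[t']\|_{s_0-1+i}+\|\mathcal G_u\phi\|_{L^1H^{s_0-2+i}}\bigr),\qquad i=0,1.
\end{equation}

In the next lemma, only the $\cH^{s_0}$-norm of the data has to be small.

\begin{lemma}\label{LemmaSlab}
For every $T>0$ there are $\eps_T,C_T>0$ with the following property. Let $U\in\cH^s(X)$ with $\|U\|_{s_0,X}\leq\eps_T$, and let $c=\av U$. Then \eqref{EqNormalized} has a solution $u=c+v$ with $v\in C([0,T];\cH^s)$ and $v[0]=\Ext(U-c)$. It satisfies
\begin{gather}
 \|v\|_{Z_i}\leq C_T|U|_{s_0-1+i}\quad(i=0,1),\qquad M_s(v)\leq C_T|U|_s,\label{EqSlab1}\\
 |u[T]|_s\leq|S(T)U|_s+C\,\Gamma(T)^{s-1/2}|U|_s,\label{EqSlab2}
\end{gather}
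with $C$ independent of $T$. Any solution $\tilde u\in C([0,T];\cH^{s_0}(X))$ with data $U$ and $\pa\tilde u\in L^2L^\infty$ agrees with $u$ over $X$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The $Z_1$ bound.} Since $s_0>d/2$, the coefficients $\ell^\mu(x,u)$ and $k^{\mu\nu}(x,u)$ are multipliers on $H^r$ for $0\leq r\leq s_0$. For a local solution with data of norm at most $1$, we therefore have
\[
 \|\mathcal G_uv\|_{H^{s_0-1}}\lesssim(1+\|\pa v\|_{L^\infty})\|v[t]\|_{s_0}.
\]
On an interval of length $\theta\leq1$, the integral of this is $\lesssim\theta^{1/2}\|v\|_{Z_1}$, which can be absorbed in \eqref{EqStrichartz} for a fixed small $\theta$. If $\eps_T$ is small, finitely many such steps give the solution on $[0,T]$ and its $Z_1$ bound.

\textbf{Step 2. Differences.} We localize the uniqueness argument of \cite{ST}. Let $\tilde u\in c+Z_1$. Wherever $u$ and $\tilde u$ both solve the equation, $\phi=u-\tilde u$ satisfies $\mathcal G_u\phi=\mathcal L\phi$, where schematically
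\[
 \mathcal L\phi=\beta\phi\,(\pa_j\pa\tilde u+\pa\tilde u+\pa\tilde u\,\pa\tilde u)+\beta\,(1+\pa u+\pa\tilde u)\,\pa\phi.
\]
Each $\beta$ is a smooth function of $(x,u,\tilde u)$ with compact support in $x$, hence bounded in $H^{s_0}$. Apply \eqref{EqBony} with $r=s_0-2>0$ to the products $(\beta\phi)\,\pa_j\pa\tilde u$ and $(\pa u+\pa\tilde u)\,\pa\phi$. For the other terms, use the Moser estimates and $H^{s_0-1}\cdot H^{s_0-1}\subset H^{s_0-2}$. On an interval of length $\theta\leq1$ this gives, for all $\phi\in Z_0$,
\begin{equation}\label{EqDiff}
 \|\mathcal L\phi\|_{L^1H^{s_0-2}}\lesssim\theta^{1/2}\|\phi\|_{Z_0},
\end{equation}
with a constant depending on the $Z_1$-norms of $u-c$ and $\tilde u-c$. Taking $\tilde u=c$ and using \eqref{EqStrichartz} proves the $Z_0$ bound.

Now let $\tilde u$ be a solution over $X$ only, and extend it as $c+\Ext(\tilde u-c)$. Let $\phi'\in Z_0$ be any extension of $\phi|_{[0,\theta]\times X}$. The solution of $\mathcal G_u\phi''=\mathcal L\phi'$ with zero data is another extension, by linear uniqueness over $X$. For small $\theta$, \eqref{EqStrichartz} and \eqref{EqDiff} give $\|\phi''\|_{Z_0}\leq\frac12\|\phi'\|_{Z_0}$. Hence $\phi=0$ on $[0,\theta]\times X$, and by repetition on $[0,T]\times X$.

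\textbf{Step 3. The top norm.} Let $h=h(x,u)$. Apply \eqref{EqKato} to the smooth function $h(x,c)$, apply \eqref{EqKP} to $h(x,u)-h(x,c)$, and use the Moser estimates on the right hand side of \eqref{EqNormalized}. This gives
\[
 \|P_{h,s}v\|_{H^{s-1}}\lesssim\zeta(t)\|v[t]\|_s,\qquad\zeta=|c|+\|v\|_{L^\infty}+\|\pa v\|_{L^\infty}+\|\pa v\|_{L^\infty}^2.
\]
By Step 1, $|h|_T+\|\zeta\|_{L^1}\leq C_T\eps_T$. So \eqref{EqEnergy} gives $\|v[t]\|_s\leq C_T|U|_s$ for as long as $v$ is continuous in $\cH^s$. By Theorem~\ref{ThmST} with $\sigma=s$, this is the case on all of $[0,T]$.

It follows that $\|P_{h,s}v\|_{L^1H^{s-1}}\leq C_T\eps_T|U|_s$. After shrinking $\eps_T$, Theorem~\ref{ThmPert} gives \eqref{EqSlab2}.
\end{proof}

\subsection{Global existence}
We apply Lemma~\ref{LemmaSlab} successively on the intervals $I_k=[kT,(k+1)T]$. Over $I_k\times X$ we then have $u=c_k+v_k$ with $c_k=\av u[kT]$. Uniqueness follows from the lemma. Write $\eps=\|U\|_{s,X}$. By \eqref{EqSlab1},
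\begin{equation}\label{EqDrift}
 |c_{k+1}-c_k|\leq C_T|u[kT]|_{s_0-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmRough}(1)]
Fix any $s_0\in(n/2,s)$. By \eqref{EqSlab2} and Lemma~\ref{LemmadS}, each step multiplies $|u[kT]|_s$ by at most $Ce^{-T}$. Fix $T$ with $Ce^{-T}\leq e^{-\alpha T}$. Then inductively $|u[kT]|_s\leq C\eps e^{-\alpha kT}$, and $|c_k|\leq C\eps$ by \eqref{EqDrift}. For small $\eps$, the lemma thus applies at every step. The $c_k$ converge at the rate $e^{-\alpha kT}$, and \eqref{EqSlab1} gives the estimate at intermediate times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRough}(2)]
\textbf{Step 1. Choice of parameters.} Fix $\sigma_0=s_0-1-\delta_0$ with $0<\delta_0<\min(s-s_0,s_0-2)$. By Proposition~\ref{PropKdS}(2), there are $C_1,\gamma>0$ such that for small $c$,
\begin{equation}\label{EqLinDecay}
 |S_c(t)V|_{\sigma_0}\leq C_1e^{-\gamma t}\|V\|_{s_0-1,X}.
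\end{equation}
For $i=0,1$, define $\theta_i\in(0,1)$ by $s_0-1+i=\theta_i\sigma_0+(1-\theta_i)s$. Then
\[
 \theta_0+\theta_1=\frac{1+2(s-s_0)}{1+(s-s_0)+\delta_0}>1.
\]
We can therefore pick $\eta>0$ so that the numbers $\gamma_i=\theta_i\gamma-\eta$ satisfy
\[
 \gamma_0>\gamma_1>0,\qquad\gamma_0+\gamma_1>\gamma.
\]
By Lemma~\ref{LemmaKdSFlow} and Proposition~\ref{PropKdS}(1), we can fix $T$ so that the right hand side of \eqref{EqSlab2} is at most $e^{\eta T}|U|_s$. From now on, constants may depend on $T$, but not on $k$ or $\eps$.

\textbf{Step 2. The induction.} We show that for small $\eps$ and every $k$, the solution exists up to time $kT$, and
\begin{equation}\label{EqBoot}
 |u[jT]|_s\leq e^{\eta jT}|U|_s,\qquad|u[jT]|_{\sigma_0}\leq2C_1\eps e^{-\gamma jT},\qquad j\leq k.
\end{equation}
This holds for $k=0$. Assume it for $k$. By interpolation, $|u[jT]|_{s_0-1+i}\leq C\eps e^{-\gamma_ijT}$ for $j\leq k$. Put $c=c_k$. Then \eqref{EqDrift} gives $|c_j-c|\leq C\eps e^{-\gamma_0jT}$, and in particular $\|u[kT]\|_{s_0,X}\leq C\eps$. So Lemma~\ref{LemmaSlab} continues $u$ to $I_k$ and proves the first bound in \eqref{EqBoot} for $j=k+1$. It also gives
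\[
 \|v_j\|_{Z_i}\leq C\eps e^{-\gamma_ijT},\qquad j\leq k,\ i=0,1.
\]

For the second bound, write \eqref{EqNormalized} as $(P_{h(\cdot,c)}-k^\mu(\cdot,c)\pa_\mu)u=F$, where
\begin{multline*}
 F=-(h(x,u)-h(x,c))\pa^2u\\
 +(k^\mu(x,u)-k^\mu(x,c))\pa_\mu u+k^{\mu\nu}(x,u)\pa_\mu u\,\pa_\nu u.
\end{multline*}
On $I_j$, the two differences of coefficients are bounded in $L^2L^\infty\cap L^\infty H^{s_0-1}$ by $C(\|v_j\|_{Z_0}+|c_j-c|)$. Hence \eqref{EqBony} and the Moser estimates give
\[
 \|F\|_{L^1(I_j;H^{s_0-2}(X))}\leq C(\|v_j\|_{Z_0}+|c_j-c|)\|v_j\|_{Z_1}\leq C\eps^2e^{-(\gamma_0+\gamma_1)jT}.
\]
By Duhamel's formula and \eqref{EqLinDecay},
\begin{align*}
 |u[(k+1)T]|_{\sigma_0}&\leq C_1\eps e^{-\gamma(k+1)T}+C\eps^2\sum_{j\leq k}e^{-\gamma(k-j)T-(\gamma_0+\gamma_1)jT}\\
 &\leq(C_1+C\eps)\,\eps e^{-\gamma(k+1)T}.
\end{align*}
This closes the induction for small $\eps$. The bounds on $c_j-c_k$ and $\|v_j\|_{Z_1}$ now prove the theorem with $\alpha=\gamma_1$.
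\end{proof}

\begin{rmk}
The proof applies to any stationary outgoing metric, with $n\in\{4,5,6\}$, for which the conclusions of Lemma~\ref{LemmaKdSFlow} and Theorem~\ref{ThmKdSInput} hold.
\end{rmk}

\section{Optimality of the thresholds}\label{SecSharp}

Both examples live along the generator $\R\times\{x_*\}$ of the de Sitter horizon, where $x_*=(1,0,\dots,0)$.

\begin{proof}[Proof of Theorem~\ref{ThmSharp}(1)]
The idea is that for $s\leq(n+1)/2=d/2+1$, a perturbation which is small in $H^s$ can turn the red-shift into an arbitrarily strong blue-shift.

\textbf{Step 1. The metrics.} A distribution in $H^{-d/2-1}(\R^d)$ supported at $x_*$ is a multiple of the Dirac mass. By the Hahn--Banach theorem, a test function vanishing at $x_*$ is therefore an $H^{d/2+1}$-limit of test functions vanishing near $x_*$. Subtracting such approximations, we find $W_j\in C_c^\infty(X;\R^d)$, $j\geq1$, with
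\[
 W_j(x)=-(j+1)(x-x_*)\text{ near }x_*,\qquad\|W_j\|_{H^{d/2+1}}\leq8^{-j}.
\]
Take $\varphi\in C_c^\infty((\frac23,\frac43))$ with $\varphi(1)=1$, and $\psi\in C_c^\infty((1,7))$ equal to $1$ on $[2,6]$. Take $u_*\in C_c^\infty((0,1)\times X)$ of $L^2$-norm $1$, and let $l(u)=\int uu_*\,dt\,dx$. Define
\[
 g(u)=dt^2-|dx-V\,dt|^2,\qquad V=x+\psi(t)\sum_j\varphi(2^jl(u))W_j(x).
\]
At most one term of the sum is non-zero, so $g(u)$ is smooth, and it is outgoing. Since $\sum2^j8^{-j}<\infty$ and $H^{(n+1)/2}$ is an algebra, $g$ has the stated Lipschitz property. Let $g^{(j)}$ be its value when $l(u)=2^{-j}$.

\textbf{Step 2. Amplified wave packets.} With $D_V=\pa_t+V\cdot\nabla$, we have $\Box_g=(D_V+\operatorname{div}V)D_V-\Delta$. For $2\leq t\leq6$ and $x$ near $x_*$, use the coordinates $t$ and $z=(z_1,z')=e^{jt}(x-x_*)$. Then $D_V=\pa_t+e^{jt}\pa_{z_1}$, and
\[
 \Box_{g^{(j)}}=\pa_t^2-dj\,\pa_t+e^{jt}\bigl(2\pa_t-(d-1)j\bigr)\pa_{z_1}-e^{2jt}\Delta_{z'}.
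\]
Choose a test function $\phi(z)$ with $\|\phi\|_{L^2}^2=e^{-7(2s-1)j/2}$, supported so close to $0$ that this formula and $j|x-x_*|\leq1$ hold on its support for $2\leq t\leq6$. For $t\leq6$, put
\[
 v_j=\lambda^{-s}A\cos\lambda z_1,\qquad A=\chi(t-2)e^{(d-1)jt/2}\phi(z).
\]
Then
\[
 \Box_{g^{(j)}}v_j=-2\lambda^{1-s}\chi'(t-2)e^{(d+1)jt/2}\phi(z)\sin\lambda z_1+\lambda^{-s}(\Box_{g^{(j)}}A)\cos\lambda z_1.
\]
For a test function $B(t,x)$ and $r\geq0$, we have
\[
 \lambda^{-2r}\|B\cos\lambda z_1\|_{H^r}^2\to\tfrac12\int B^2|dz_1|^{2r}\,dt\,dx\qquad(\lambda\to\infty),
\]
and likewise for the sine. Here $|dz_1|\simeq e^{jt}$ and $dx=e^{-djt}dz$. Fix $0\neq\psi_0\in C_c^\infty((4,5))$. For large $\lambda=\lambda(j)$ we obtain, with constants independent of $j$,
\begin{align*}
 \|\chi(6-t)\Box_{g^{(j)}}v_j\|_{H^{s-1}}^2&\lesssim\|\phi\|_{L^2}^2\int_2^3e^{(2s-1)jt}dt\leq e^{-(2s-1)j/2},\\
 \|\psi_0v_j\|_{H^s}^2&\gtrsim\|\phi\|_{L^2}^2\int\psi_0^2\,e^{(2s-1)jt}dt\gtrsim e^{(2s-1)j/2}.
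\end{align*}

\textbf{Step 3. Conclusion.} Let $f_j=2^{-j}\Box_{g_\dS}u_*+\chi(6-t)\Box_{g^{(j)}}v_j$, so $f_j\to0$ in $H^{s-1,\alpha}$. Suppose $u_j\in\cX^{s,\alpha}$ solves $\Box_{g(u_j)}u_j=f_j$. For $t<1$ the metric is $g_\dS$, so $u_j=2^{-j}u_*$ there. Hence $g(u_j)=g^{(j)}$. By linear uniqueness, $u_j=2^{-j}u_*+v_j$ for $t<5$, and therefore $\|u_j\|_{\cX^{s,\alpha}}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}(2)]
Let $\mathbb B\subset\R^3$ be the closed unit ball, and let $K\geq5$. The slice $\{1-x_1=y\}$ of $\mathbb B$ has area at most $2\pi y$. Thus for smooth $\psi$,
\[
 \|\psi(1-x_1)\|_{H^1(\mathbb B)}^2\leq2\pi\int_0^2(\psi^2+\psi'^2)\,y\,dy.
\]
The right hand side is the squared $H^1$-norm of a radial function on a disk, so it can be arbitrarily small with $\psi(0)=K$. Extending $(0,\psi(1-x_1))$ from $\mathbb B$ by Stein's operator, we get smooth data which are arbitrarily small in $\cH^2(X)$.

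Suppose \eqref{EqBlowup} has a global $H^2$ solution with these data. The equation is semilinear and $\pa u$ is locally in $L^1L^\infty$, so $u$ is smooth by the energy and Moser estimates. The vector fields $e^t\pa_2$ and $e^t\pa_3$ commute with $D=\pa_t+x\cdot\nabla$ and with $\nabla$. Hence $e^t\pa_2u$ and $e^t\pa_3u$ solve linear homogeneous wave equations with zero data on $\mathbb B$. They vanish in the domain of dependence $[0,\infty)\times\mathbb B$, so $u=u(t,x_1)$ there.

In terms of $w_\pm=(D\pm\pa_1)u$, equation \eqref{EqBlowup} becomes
\[
 (D-\pa_1)w_++2w_++w_-=w_+^2+w_-^2.
\]
At $x=x_*$ we have $D-\pa_1=\pa_t$. Thus $y(t)=w_+(t,x_*)$ satisfies $y(0)=K$ and
\[
 y'\geq y^2-2y-\tfrac14\geq\tfrac12y^2\qquad\text{when }y\geq5.
\]
So $y$ blows up by the time $2/K$, a contradiction.
\end{proof}

\end{document}
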